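\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\ga{\mathfrak a}\def\gc{\mathfrak c}\def\gg{\mathfrak g}\def\gh{\mathfrak h}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\one{\mathbf 1}
\newcommand{\WX}{\cW^{X,S,M}_{\infty}}
\newcommand{\Wev}{\cW^{\mathrm{ev}}_{\infty}}
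\newcommand{\Wsp}{\cW^{\mathfrak{sp}}_{\infty}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Or}{\mathrm O}\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Lie}{Lie}

\title{Uniqueness of the universal vertex algebras of non-rectangular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. Creutzig, Kovalchuk and Linshaw conjectured that the $\cW$-algebras of classical Lie types fall into families, each governed by a unique $2$-parameter vertex algebra $\WX$. We prove uniqueness at generic parameters for every non-rectangular family in types $A$, $B$, $C$ and $D$. First, a generic glueing of the conjectured generating type is determined by two numbers. Its blocks need not be known in advance: they are forced to be Grassmannian cosets of complex rank, with parameters given by an explicit recursion. Second, every deformation of such an algebra within its type is again such a glueing, and so is every quantization of the corresponding classical $\cW$-algebra. Hence there is no third parameter. We also obtain a duality which reverses $S$ and $M$ and can exchange types $C$ and $BD$. No computer calculation is used.

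\section{Introduction}

Many isomorphisms among $\cW$-algebras and their cosets have been proven by placing both sides in a universal family. The first such family is the $2$-parameter algebra $\cW_\infty$ of type $\cW(2,3,4,\dots)$, constructed by Linshaw \cite{Lin} after much work in physics; see \cite{GG}. It was followed by $\Wev$ \cite{CGKV,KL} and $\Wsp$ \cite{CKL1}. These algebras are useful because they are unique, so that two structure constants determine all the others. This is how Creutzig and Linshaw proved the Gaiotto-Rap\v{c}\'ak trialities for hook-type $\cW$-algebras \cite{CL1,CL2}.

Creutzig, Kovalchuk and Linshaw \cite{CKL2}, extending \cite{CFLN,PR}, proposed that every $\cW$-algebra of classical type lies in a family of this kind. Let $f$ be a nilpotent of Jordan type $(n_0^{m_0},\dots,n_t^{m_t})$ with $n_0>\dots>n_t$, and put
$$M=(m_0,\dots,m_t),\qquad S=(d_1,\dots,d_t),\qquad d_i=n_{i-1}-n_i.$$
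If $n_t\to\infty$ with $S$ and $M$ fixed, the generating type of $\cW^k(\gg,f)$ stabilizes. Conjectures 3.1--3.3 of \cite{CKL2} predict a unique $2$-parameter vertex algebra $\WX$ of the limiting type, where $X$ is $A$, $C$ or $BD$, and predict that it is a glueing of the three basic algebras above. That paper stresses that its applications require the number of parameters to be exactly two.

To our knowledge, uniqueness has been proven for four of these algebras: the three basic ones and $\cW^{BD,\emptyset,\{2\}}_\infty$ \cite{CKL2}. All four are rectangular, meaning that $S=\emptyset$. There is also a theorem for the $\cN=2$ superalgebra \cite{CKLSS}. The rectangular algebras of type $A$ were constructed in \cite{GRZ}, and low weight evidence for their uniqueness appears in \cite{CH,EP}. For two parts in type $A$, Li and Longhi \cite{LL} derived the relations between the parameters by requiring an action on pairs of plane partitions. The existing proofs begin by solving Jacobi identities in low weights by computer. In the non-rectangular case the first glueing fields have weights $1+d_i/2$, and neither these weights nor the number of blocks is bounded.

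\subsection{Main results}
The limiting type has diagonal generators, attached to a single $n_j$, and glueing fields, attached to a pair. A \emph{glueing} is a simple, freely generated vertex algebra of this type in which the diagonal generators form commuting subalgebras $A_0,\dots,A_t$, called \emph{blocks}, and certain first order poles are nonzero. It is \emph{generic} if the level of each block (its central charge if there are no currents) and the weight with which it acts on an adjacent glueing field are algebraically independent. See Definition \ref{def:glueing}. Each block carries a group $G_j=\GL_{m_j}$, $\Or_{m_j}$ or $\Sp_{m_j}$, and the action of these groups is part of the type. We write $\cR^{G_j}(\psi,\sigma)$ for the Grassmannian coset of complex rank defined in Subsection \ref{sub:grass}.

\begin{theorem}\label{thm:main}
Let $X$ be $A$, $C$ or $BD$, and let $S\neq\emptyset$. For $\psi,\sigma\in\C$ algebraically independent over $\Q$, there are generic glueings $\WX(\psi,\sigma)$ with the following properties.
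\begin{enumerate}
\item Every generic glueing of type $(X,S,M)$ is isomorphic to some $\WX(\psi,\sigma)$.
\item In suitable generators, the structure constants lie in $\Q(\psi,\sigma)$. Up to any given weight, they specialize to those of $\cW^k(\gg,f)$ for generic $k$ and all large $n_t$.
\item Define
\begin{equation}\label{eq:params}
(\psi_0,\sigma_0)=(\psi,\sigma),\qquad \psi_j=\psi_{j-1}+m_j,\qquad \sigma_j=\sigma_{j-1}+d_j\psi_{j-1}.
\end{equation}
Then $A_j\cong\cR^{G_j}(\psi_j,\sigma_j)$ for $j<t$, and $A_j\cong\cR^{G_j}(-\psi_{j-1},\sigma_j)$ for $j>0$.
\item In type $A$, $\WX(\psi,\sigma)$ is a conformal extension of $\sum m_j$ copies of $\cW_\infty$ and a Heisenberg algebra of rank $\sum m_j-1$. In the other types, it is a conformal extension of $m_j$ copies of $\Wev$ for each orthogonal block and $m_j/2$ copies of $\Wsp$ for each symplectic block.
\item $\WX(\psi,\sigma)$ is weakly generated by fields of weight at most $4$ together with the glueing fields of weights $1+d_i/2$.
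\end{enumerate}
\end{theorem}

The main assertion is (1). Our second theorem does not assume that blocks exist. The terms in its first part are defined in Section \ref{sec:classical}.

\begin{theorem}\label{thm:versal}
Let $S\ne\emptyset$.
\begin{enumerate}
\item Every quantization of the stable classical $\cW$-algebra of type $(X,S,M)$ is isomorphic to some $\WX(\psi,\sigma)$.
\item Let $\cV$ be a vertex algebra of type $(X,S,M)$ over a ring $\mathsf R$, which is either $\C[[\epsilon_1,\dots,\epsilon_r]]$ or the coordinate ring of an irreducible affine variety. Suppose that one closed fibre of $\cV$ is $\WX(\psi,\sigma)$. Then over the algebraic closure of the fraction field of $\mathsf R$, we have $\cV\cong\WX(\psi',\sigma')$ for some $\psi',\sigma'$.
\end{enumerate}
\end{theorem}

Thus the family cannot be enlarged, and it has exactly two parameters.

\begin{corollary}\label{cor:dual}
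Let $S',M'$ be $S,M$ in reverse order. If $X\neq A$ and $\sum d_i$ is odd, let $X'$ be the other one of $C$ and $BD$. Otherwise let $X'=X$. Then $\WX(\psi,\sigma)\cong\cW^{X',S',M'}_\infty(-\psi_{t-1},\sigma_t)$.
\end{corollary}

These results concern generic parameters. We do not prove that finitely many denominators suffice, and we do not classify algebras lying on truncation curves. Weak generation in weights at most $3$ or $4$, which is also part of the conjectures in \cite{CKL2}, fails when some $d_i$ is large, by \eqref{eq:count} below. Theorem \ref{thm:main}(5) replaces it.

The proof starts from the glueing fields. The generating type forces each of them to generate a minimal representation of the adjacent blocks, in the sense of \cite{GG,CGKV}. The reconstruction theorems of \cite{CL1,CL2,CKL2} use such fields to determine an extension of a known algebra. We use them to determine the algebra itself: its generators are the coefficients of the product of two minimal fields, and their OPEs follow by an induction modelled on \cite{Lin}. The other components of that product have very few conformal weights, and this determines the OPEs of the glueing fields.

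\subsection{Organization}
Section \ref{sec:voa} fixes notation. Section \ref{sec:minimal} shows that a block is determined by a minimal field. Section \ref{sec:recon} treats two and three consecutive blocks. Section \ref{sec:classical} shows that quantizations of the classical $\cW$-algebra are generic glueings. The theorems are proven in Section \ref{sec:proofs}.

\section{Vertex algebras}\label{sec:voa}

Our vertex algebras are purely even and defined over $\C$. Apart from subalgebras and direct sums, they have a conformal vector $L$ and finite-dimensional weight spaces $V[n]$, $n\in\frac12\N$, with $V[0]=\C\one$ and $L_1V[1]=0$. Here $0\in\N$. We write $T_n=T_{(n+1)}$ for a Virasoro vector and $J_n=J_{(n)}$ for a current. The span of all $\partial a$ and $a_{(-1)}b$, with $a,b$ of positive weight, is denoted by $C_1(V)$. We use the following standard facts.
\begin{itemize}
\item A simple $V$ has a nondegenerate invariant form \cite{Li1}. The correlation functions of a set of weak generators determine the simple graded quotient.
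\item A vector commutes with a subalgebra having conformal vector $T$ if and only if $T_{-1}$ kills it.
\item Let $\Gamma$ be a set of homogeneous vectors of positive weight, and let $\langle\Gamma\rangle$ be the smallest subspace containing $\one$ and $\Gamma$ which is closed under $\partial$ and the normally ordered product. If $a_{(n)}b\in\langle\Gamma\rangle$ for all $a,b\in\Gamma$, then $\langle\Gamma\rangle$ is a subalgebra strongly generated by $\Gamma$.
\end{itemize}

\subsection{Generating types}
Let $G=G_0\times\dots\times G_t$, and let $U_j=\C^{m_j}$ be the standard $G_j$-module. In type $A$, $G_j=\GL_{m_j}$ and $\ga_j=\mathfrak{sl}_{m_j}$. Otherwise $\ga_j=\Lie G_j$, the group $G_t$ is symplectic for $X=C$ and orthogonal for $X=BD$, and $G_{i-1}$ is of the same kind as $G_i$ exactly when $d_i$ is even. The stable limit of $\gg^f$ is the graded $G$-module $\gc$ with the following summands.
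\begin{itemize}
\item For $a\neq b$, $\gc_{ab}$ has one copy of $U_a\otimes U_b^*$ in each weight in $1+\frac12|n_a-n_b|+\N$. Outside type $A$ we identify $U_b^*=U_b$ and $\gc_{ab}=\gc_{ba}$.
\item In type $A$, $\gc_{jj}$ is $\ga_j$ in weight $1$ and $\End U_j$ in weights $2,3,\dots$. Otherwise it is $\ga_j$ in odd weights and the space of self-adjoint endomorphisms in positive even weights.
\item In type $A$, there is a $t$-dimensional summand $\gh$ of weight $1$, the centre of $\Lie G$ modulo scalars. Otherwise $\gh=0$.
\end{itemize}
We say that $V$ has \emph{type} $(X,S,M)$ if $G$ acts on $V$ fixing $L$, $V$ is freely generated by a graded submodule $\gc$, and the zero modes of $V[1]$ give the action of $\Lie G$.

Say that $\gc_{ab}$ and $\gc_{ba}$ \emph{cross} $i$ if $a<i\le b$. If a normally ordered monomial has $r$ factors, of which $x_i$ cross $i$, then
\begin{equation}\label{eq:count}
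\text{its weight is at least }\ r+\tfrac12\textstyle\sum_i x_id_i,\quad\text{and the centre of $G$ detects each $x_i$ modulo $2$.}
\end{equation}
Let $E_i$ and $E_i^*$ be the lowest components of $\gc_{i-1,i}$ and $\gc_{i,i-1}$. They have weight $\Delta_i=1+d_i/2$ and occur in $V[\Delta_i]$ with multiplicity one. Outside type $A$, $E_i^*=E_i$.

In each $\gc_{jj}$ we single out an irreducible summand $R_j\subseteq\End U_j$ of weight $s_j$:
$$\begin{array}{c|cccc}
G_j&\GL_1&\Or_1&\Sp_2&\text{all others}\\ \hline
s_j&3&4&3&2\\
R_j&\C&\C&\mathfrak{sp}_2&\text{the traceless part of }\gc_{jj}[2].
\end{array}$$

\begin{definition}\label{def:glueing}
A simple vertex algebra $V$ of type $(X,S,M)$ is a \emph{glueing} if its generators can be chosen so that the following hold.
\begin{enumerate}
\item[(G1)] The monomials in $\gc_{jj}$ span a subalgebra $A_j$ with a $G$-invariant conformal vector $T^j$. The $A_j$ and the Heisenberg algebra $\cH$ generated by $\gh$ commute pairwise, and $L=\sum_jT^j+T^{\cH}$.
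\item[(G2)] Modulo $C_1(V)$, the operator $T^a_{-1}$ is injective on $\gc_{ab}$ and $\gc_{ba}$ for $b\ne a$, and the products $(E_i)_{(0)}E_{i+1}$, $(E^*_i)_{(0)}E^*_{i+1}$, $(R_{i-1})_{(0)}E_i$ and $(R_i)_{(0)}E_i$ are nonzero.
\end{enumerate}
Let $\kappa_j$ be the level of $\ga_j$ if $m_j\geq2$, and the central charge of $T^j$ if $m_j=1$. The glueing is \emph{generic} if, for all $i$ and $j\in\{i-1,i\}$, the number $\kappa_j$ and the eigenvalue of $T^j_0$ on $E_i$ are algebraically independent over $\Q$.
\end{definition}

In a $\cW$-algebra the zeroth product modulo $C_1$ is the bracket of $\gg^f$. So (G2) only asks that some brackets which are nonzero there remain nonzero.

\subsection{Ultraproducts}
Let $K=\overline{\Q(k)}$, and let $V_1,V_2,\dots$ be vertex algebras over $K$ such that $\dim V_N[n]$ is eventually constant for each $n$. Their weightwise ultraproduct along a nonprincipal ultrafilter is a vertex algebra over the ultrapower of $K$, which we identify with $\C$. In this field $k$ and $N$ are algebraically independent over $\Q$. This is a familiar way to reach complex rank; see \cite{R} for vertex algebras. We can also twist a vertex algebra by an automorphism of $\C$, and such automorphisms act transitively on algebraically independent pairs. The groups and modules above are taken to be defined over $\Q$.

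\section{Minimal fields}\label{sec:minimal}

In this section $G$ is a single group $\GL_m$, $\Or_m$ or $\Sp_m$. We drop the index from $U_j,\ga_j,R_j,s_j$, and write $\gc_0$ for $\gc_{jj}$.

Let $G$ act on $V$. Suppose $V$ contains currents $J$ of type $\ga$ and level $k$ inducing the action of $\ga$, an invariant Virasoro vector $T$ of central charge $c$, and a copy $W:R\to V[s]$ of $R$. Let $\cB$ be generated by $J,T$, and $\cA$ by $J,T,W$. Let $\Phi,\Phi^*\subseteq V[\Delta]$ be nonzero isotypic submodules of types $U,U^*$, with $\Phi^*=\Phi$ unless $G=\GL_m$. Put $\kappa=k$ if $m\ge2$ and $\kappa=c$ if $m=1$. We call this a \emph{minimal system} if the following hold.
\begin{enumerate}
\item[(M1)] $T$ is a conformal vector for $\cA$, $J$ is primary for $T$, $W$ is primary for $\cB$, and $\cA[2]^G\subseteq\cB$.
\item[(M2)] $\Phi$ and $\Phi^*$ are primary for $\cB$ with $T_0=h$, and the two-point function pairs them nondegenerately. The mode $W(w)_{(s-1)}$ acts on $\Phi$ as $w$. For $n\ge0$, $W_{(n)}\Phi\subseteq\cB\Phi$ and $W_{(n)}\Phi^*\subseteq\cB\Phi^*$.
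\item[(M3)] $\kappa$ and $h$ are algebraically independent over $\Q$.
\item[(M4)] If $G=\Sp_2$, some graded $\cA$-submodule contains $\Phi_{(n)}\Phi$ for all $n\geq0$, but does not contain $x_{(-1)}x$ for some highest weight vector $x\in\Phi$.
\end{enumerate}
A formula is \emph{universal} if it is the same for all minimal systems with group $G$. Let $T^\ga$ be the Sugawara vector and $T'=T-T^{\ga}$, with central charge $c'$ and weight $h'$ on $\Phi$. Throughout, $\phi:U\to\Phi$ is an equivariant embedding.

\subsection{A recursion}

\begin{lemma}\label{lem:ope}
For $0\le l<s$, $W(w)_{(s-1-l)}\phi(u)$ is a combination of monomials in the $J_{-j}$ and $T_{-j}$ applied to $\phi(U)$. Its coefficients are universal rational functions of $1/k,1/c,h$, independent of $c$ if $s=2$. They are regular at $1/k=1/c=0$, where the formula becomes
$$W(w)_{(s-1-l)}\phi(u)=a_l\,T_{-1}^l\phi(wu),\qquad a_l=\frac{s(s+1)\cdots(s+l-1)}{l!\,2h(2h+1)\cdots(2h+l-1)}.$$
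The same holds on $\Phi^*$, with $w$ replaced by $(-1)^sw^*$.
\end{lemma}

We call the specialization $1/k=1/c=0$ \emph{weak coupling}.

\begin{proof}
Since $W$ is primary, the effect of lowering operators on this vector is computed from $W_{(s-1)}$. So the vector is determined by inverting the Gram matrix at level $l$ of the induced $\cB$-module, which is a Weyl module tensored with a Verma module for $T'$. The inverse is regular at weak coupling, where only its entry for $T_{-1}^l$ survives. This gives $a_l$. The sign on $\Phi^*$ is read off from the three-point function.

By (M3) the Gram matrix is invertible, except possibly for $G=\Sp_2$ and $l=2$. There $c$ enters only through the norm $\frac{c'}2+\frac{h'(8h'-5)}{2h'+1}$ of $\Lambda\phi$, where $\Lambda=T'_{-2}-\frac{3}{2(2h'+1)}(T'_{-1})^2$. The pairing of $\Lambda\phi$ with $W_{(0)}\phi$ is $w$ times an element of $\Q(k,h)$ whose weak coupling value is $12(h-1)/(2h+1)$. It is nonzero, so $\Lambda\phi$ is not null.
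\end{proof}

Write $x\cdot y=Y(x,1)y\in\prod_nV[n]$. For $a\in\cA$, $n\in\Z$, and $T_0$-eigenvectors $x,y$ with eigenvalues $h_x,h_y$, we have
\begin{equation}\label{eq:ward}
\begin{split}
(T_{-1}x)\cdot y&=(T_0-h_x-h_y)(x\cdot y),\\
a_{(n)}(x\cdot y)&=x\cdot a_{(n)}y+\sum_{j\ge0}\tbinom nj(a_{(j)}x)\cdot y,\\
(a_{(n)}x)\cdot y&=\sum_{j\geq0}(-1)^j\tbinom nj\big(a_{(n-j)}(x\cdot y)-(-1)^n\,x\cdot a_{(j)}y\big).
\end{split}
\end{equation}
Let $\phi'$ embed $U'=U$ in $\Phi$, or $U'=U^*$ in $\Phi^*$. Put $F(u\otimes u')=\phi(u)\cdot\phi'(u')$, let $F_n$ be its component of weight $n$, and let $\theta=T_0-2h$. A \emph{descendant term} is an expression $b\,Q(\theta)F(\xi)$, where $Q$ is a polynomial and $b$ is a nonempty product of operators $J_{-j},T_{-j}$ with $j>0$. By \eqref{eq:ward}, any $x\cdot y$ with $x\in\cB\phi(U)$ and $y\in\cB\phi'(U')$ reduces to descendant terms and terms $Q(\theta)F(\xi)$. The degree of $Q$ is at most the number of Virasoro modes in $x$ and $y$.

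\begin{lemma}\label{lem:rec}
For each irreducible summand $Z\subseteq U\otimes U'$ there is a universal identity over $\Q(\kappa,h)$,
\begin{equation}\label{eq:rec}
p_Z(\theta)F(\zeta)=\sum W(w)_{(e)}F(\xi)+\text{descendant terms},\qquad \zeta\in Z,
\end{equation}
of the following form.
\begin{enumerate}
\item If $m=1$, then $e=1$ and $\deg p_Z=s-1$.
\item If $G=\Sp_2$, then $e=1$, $\deg p_{S^2U}=1$ and $\deg p_{\C}=2$. Moreover $c$ is a universal element of $\Q(k,h)$.
\item If $s=2$, then $\deg p_Z=1$ and no $T_{-j}$ with $j>1$ occurs. For nontrivial $Z$, $e=0$. For trivial $Z$, $e=1$ and $\xi\in R$ in the sum.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the second identity in \eqref{eq:ward} with $a=W(w)$ and $n=e\in\{0,1\}$, substitute Lemma \ref{lem:ope}, and reduce. Modulo descendant terms, we get
$$W(w)_{(e)}F(\xi)\equiv F(P_e(w,\theta)\xi),$$
where $P_e(w,\theta)\in\End(U\otimes U')[\theta]$ is equivariant and has degree at most $s-1$. At weak coupling, the top coefficient of $P_1$ is $a_{s-1}w\otimes1$. For $s=2$, that of $P_0$ is $a_1(w\otimes1-1\otimes w')$, where $w'$ is $w$ or $w^*$.

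The module $U\otimes U'$ is multiplicity free. So if $Z$ lies in the span of the images of these top coefficients, composing with an equivariant map $Z\to R\otimes U\otimes U'$ gives \eqref{eq:rec} with $\deg p_Z=s-1$. With $e=1$ this proves (1), and (3) for trivial $Z$. Now let $s=2$ and $e=0$. If $U\otimes U'=\End U$, the span is $[R,\End U]$. This is the traceless part, because only scalars commute with $R$. If $G=\GL_m$ and $U'=U$, the span contains the tensor product of two distinct basis vectors, hence both summands. This proves (3).

Let $G=\Sp_2$, let $u_\pm$ be a weight basis, and take $w$ with $wu_-=u_+$ and $wu_+=0$. By its $\mathfrak{sp}_2$-weight, each monomial in $W(w)_{(0)}\phi(u_+)$ contains a current. So the choice $\xi=u_+\otimes u_-$ gives an identity for $F(u_+\otimes u_+)$ of degree at most one, independent of $c$. Its polynomial $p_{S^2U}$ is $-a_1\theta$ at weak coupling. Hence it has one root $\rho\in\Q(k,h)$, which vanishes at $k=\infty$.

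The choice $\xi=u_-\otimes u_+$ gives a second identity for $F(u_+\otimes u_+)$. Its polynomial is $q_0+q_1/\|\Lambda\phi\|^2$ with $q_0,q_1\in\Q(k,h)[\theta]$. At $k=\infty$,
$$q_0=a_2\theta(\theta-1)+a_1\theta,\qquad q_1=\frac{12(h-1)}{2h+1}\Big(h-\theta-\frac{3\theta(\theta-1)}{2(2h+1)}\Big).$$
Apply both identities to the lowest component of $F$ modulo the submodule in (M4). We find that $\rho$ is a root of the second polynomial. Since $q_1(\rho)\neq0$, this determines $c$ in $\Q(k,h)$. It also shows that $1/c$ vanishes at $k=\infty$, because $q_0(\rho)$ does. The weak coupling argument therefore applies to the trivial summand too.
\end{proof}

\subsection{Grassmannian cosets}\label{sub:grass}
We find the roots of $p_Z$ from one example. Let $H_N$ be $\GL_N$, $\Or_N$ or $\Sp_N$, of the same kind as $G$, and let $\gg$ be $\mathfrak{sl}_{N+m}$, $\mathfrak{so}_{N+m}$ or $\mathfrak{sp}_{N+m}$. Over $K$, the affine algebra $V^k(\gg)$ is a direct sum of Weyl modules for $\Lie H_N$. Its primary vectors have the character of $\Sym((\gg/\Lie H_N)[\partial])$. The $H_N$-invariant ones form the coset $\cR_N$, with conformal vector $T$.

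By the fundamental theorems of invariant theory \cite{W}, in bounded weights and for large $N$, $\cR_N$ has the character of $\Sym(\gc_0[\partial])$. The multiplicity space containing the off-diagonal currents has the character of $\Sym(\gc_0[\partial])\otimes U[\partial]$. Thus $\cR_N$ contains a primary field $W$. The multiplicity space agrees with the induced $\cB$-module below level $s$, since the Gram matrices are invertible when $k$ and $N$ are large with generic ratio. If $W_{(s-1)}$ killed the off-diagonal currents, then $W$ would commute with them, as in Lemma \ref{lem:ope}. It would be central in $V^k(\gg)$, which is impossible.

The ultraproduct of the algebras $V^k(\gg)^{H_{N-4}}$ therefore contains a minimal system, with $\Phi,\Phi^*$ spanned by the remaining off-diagonal currents. For (M4), take the sum of the vacuum Weyl modules. In the three cases set
$$(\psi,\sigma)=(-k-N,\ k),\qquad(2-k-N,\ k-1),\qquad(-2k-N-2,\ 2k+1).$$
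Let $\cR^G(\psi,\sigma)$ be the ultraproduct of the $\cR_N$. By twisting, it is defined for every algebraically independent pair. Put
\begin{equation}\label{eq:notation}
\gamma=\frac1\psi,\qquad \nu=1-\sigma\gamma,\qquad \eta=\begin{cases}(\gamma-\frac1m)/\sigma&G=\GL_m,\\0&\text{otherwise.}\end{cases}
\end{equation}
The Sugawara formulas give $2h=\nu+\eta$. For $m\geq2$, the pairs $(k,h)$ and $(\psi,\sigma)$ determine each other rationally. For $m=1$ they give
$$c=\frac{(\nu-2)(\nu-\gamma)(\nu+\gamma-1)}{\gamma(1-\gamma)}\quad(\GL_1),\qquad c=\frac{\nu(\nu-\gamma-1)(\nu+\gamma-2)}{2\gamma(1-\gamma)}\quad(\Or_1),$$
and $c,h,\eta$ are unchanged by $(\gamma,\nu)\mapsto(1-\gamma,\nu)$.

Project $F$ to the Weyl modules whose top is the symmetric square, the exterior square, or (for $\GL_N$) the adjoint module, with traces removed. By the PBW theorem, the lowest component is a nonzero primary vector of weight $2$, except that it has weight $3$ for the exterior square when $m=1$. Its $T_0$-eigenvalue is its weight minus the Sugawara weight of the top. Together with the component $F_0$, this gives the following roots.
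\begin{equation}\label{eq:roots}
\begin{array}{l|l|l}
\text{product}&\text{root}&\text{support of the lowest component}\\ \hline
U'=U&\eta+\gamma&S^2U\\
U'=U,\ m\geq2&\eta-\gamma&\Lambda^2U\\
U'=U,\ m=1&\eta-\gamma+1&U\otimes U\\
U'=U^*,\ G=\GL_m&-\eta&U\otimes U^*\\
U'=U^*&-2h&\text{the trivial summand}
\end{array}
\end{equation}
For $\Or_m$ and $\Sp_m$, the rows for $U$ and $U^*$ apply together. Comparing with the degrees in Lemma \ref{lem:rec}, we see that these are all the roots of the $p_Z$. They are simple and pairwise incongruent modulo $\Z$.

Any minimal system has the same $(\kappa,h)$ as a twist of this example. We call the resulting pair $(\psi,\sigma)$ its \emph{parameters}. They are unique up to the above involution when $m=1$. By universality, \eqref{eq:roots} holds for every minimal system.

\begin{proposition}\label{prop:channels}
The components of $e^{-T_{-1}/2}F$ are sums of $\theta$-eigenvectors of the following kinds, with $j\in\N$.
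\begin{enumerate}
\item If $U'=U^*$: eigenvalue $-2h+j$. For $\Or_m$ and $\Sp_m$, the symmetry of this component under $u\leftrightarrow u'$ is $(-1)^j$ times that of the invariant form.
\item If $U'=U$: eigenvalue $\eta\pm\gamma+j$, with symmetry $\pm(-1)^j$.
\item If $U'=U^*$ and $G=\GL_m$: eigenvalue $-\eta+j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $L_0-T_0$ commutes with $\cA$. So the projection of $F$ to its generalized eigenspace for $\mu$ again solves \eqref{eq:rec}. Consider any nonzero solution with values in that space. Its lowest component is a $\theta$-eigenvector, with eigenvalue and support as in one row of \eqref{eq:roots}. Indeed, the right side of \eqref{eq:rec} vanishes in lowest weight, except when $s=2$ and $Z$ is trivial. In that case it is $W_{(1)}$ applied to the $R$-component. Either this component is zero, or the trivial component is an eigenvector with the same eigenvalue.

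Since the roots are incongruent, a solution is determined by its component at the root. Applying this to $(L_0-T_0-\mu)F$ shows that $\theta$ acts semisimply on $F$.

By skew-symmetry of intertwining operators \cite{FHL}, the product $(y,x)\mapsto e^{T_{-1}}e^{\pi i(T_0-h_x-h_y)}(x\cdot y)$ also satisfies \eqref{eq:ward}. So if $U'=U$, and $F$ is projected as above with root $\rho$, then $e^{T_{-1}}(-1)^{\theta-\rho}F(u'\otimes u)$ is a solution. It equals $\pm F(u\otimes u')$, with the sign given by the support. This proves the symmetry statements.
\end{proof}

\subsection{Uniqueness of a block}
To compare two minimal systems, in $V$ and $V'$, we regard $J,T,W,\phi$ as diagonal elements of $V\oplus V'$. If the values of $(\kappa,h)$ agree, all universal identities hold in $V\oplus V'$. Choose $\phi^*:U^*\to\Phi^*$ in both systems so that its two-point function with $\phi$ is the standard pairing.

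\begin{proposition}\label{prop:block}
Suppose the two systems have the same $(\kappa,h)$.
\begin{enumerate}
\item The subalgebra $\cQ\subseteq V\oplus V'$ generated by $J,T,W$ is strongly generated by a quotient of $\gc_0$. In particular $\cQ[0]=\C\one$, so the correlation functions of $J,T,W$ in $V$ and $V'$ agree.
\item The smallest subspace $\cM$ containing $\phi(U)$ and stable under $T_{-1}$ and all $q_{(-1)}$, $q\in\cQ$, is a $\cQ$-module. The same holds for the space $\cM^*$ defined by $\phi^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $[x\cdot y]$ be the projection of $x\cdot y$ to the generalized kernel of $L_0-T_0$. Let $\Omega_n(\xi)$, $\xi\in\End U$, be the components of $[\phi\cdot\phi^*]$. For $n>0$, $n-2h$ is not a root, so \eqref{eq:rec} computes all $\Omega_n$ from $\Omega_0\in\C\one$. For the moment define $\cQ=\langle\Omega_n(\xi):n>0\rangle$, and define $\cM,\cM^*$ accordingly.

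The pairing of a quasi-primary $a\in\cA[n]$ with $\Omega_n$ is, up to sign, the action of $a_{(n-1)}$ on $\phi(U)$. By \eqref{eq:rec}, $\Omega_1$ is a universal multiple of $J$. If $s>2$, then $\Omega_2(1)$ is a universal combination of $T'$ and $T^\ga$. For $w\in R$, $\Omega_s(w)$ is a universal combination of $W(w)$ and elements of $\cB$, which involve only $J$ if $s=2$. The pairing shows that the coefficients of $J$, $T'$ and $W$ are nonzero. Hence $J,W\in\cQ$, and $T\in\cQ$ if $s>2$. By Lemma \ref{lem:ope} and \eqref{eq:ward}, the modes of these fields map each $\Omega_n$ into $\cQ$, and $\phi,\phi^*$ into $\cM,\cM^*$. In particular the derivation $W_{(0)}$ preserves all three spaces.

Let $|y|$ be the weight of $y\in\cQ$, or the level of $y\in\cM,\cM^*$. We prove the following by induction on $r$.
\begin{center}
$(*_r)$\quad If $q\in\cQ$, $y$ lies in $\cQ$, $\cM$ or $\cM^*$, and $|q|+|y|\le r$, then all $q_{(n)}y$ lie in the same space.
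\end{center}
Assume $(*_{r-1})$. By \eqref{eq:ward} and induction on levels, the components of $[x\cdot y]$ lie in $\cQ$ whenever $x\in\cM$, $y\in\cM^*$ and $|x|+|y|<r$. The second identity in \eqref{eq:ward} then gives
\begin{equation}\label{eq:zero}
q_{(n)}\Omega_l\in\cQ\ \text{ for all }l,\quad\text{and}\quad q_{(0)}\text{ preserves }\cQ,\cM,\cM^*,\qquad\text{if }|q|<r.
\end{equation}
This proves $(*_r)$ for $y=\Omega_l$. The commutator formula handles $y=T_{-1}y'$ and $y=q'_{(-1)}y'$, first in $\cQ$ and then in $\cM,\cM^*$. It remains to treat $y=\phi$ and $|q|=r$; the case $y=\phi^*$ is the same. If $q$ is a derivative or a normally ordered product, this follows from $(*_{r-1})$. By \eqref{eq:rec}, we are left with $q=W_{(e)}\omega$ for some $\omega=\Omega_l(\xi)$. Here $l<r$, except when $s=2$ and $e=1$. In that case $l=r$ and $\xi\in R$, and we treat such $\omega$ first, using $e=0$. We have
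$$(W_{(0)}\omega)_{(n)}=[W_{(0)},\omega_{(n)}],\qquad (W_{(1)}\omega)_{(n)}=[W_{(1)},\omega_{(n)}]-[W_{(0)},\omega_{(n+1)}].$$

To evaluate $\omega_{(n)}W_{(i)}\phi$, substitute Lemma \ref{lem:ope} and move $\omega_{(n)}$ to the right. The commutators involve modes of $\omega$, of its $\ga$-translates, and of elements of $\cQ$ of smaller weight. All of these map $\phi$ into $\cM$. Next, $\omega_{(n)}\phi\in\cM$ has level less than $r$ for $n\geq0$. So it suffices to show that $W_{(1)}$ preserves $\cQ$ and $\cM$ in degrees less than $r$. This follows by induction on the degree from \eqref{eq:zero}, the relation $[W_{(1)},T_{-1}]=W_{(0)}$, and
$$W_{(1)}q'_{(-1)}y=q'_{(-1)}W_{(1)}y+(W_{(1)}q')_{(-1)}y+[W_{(0)},q'_{(0)}]\,y.$$
Thus $\cQ$ is a subalgebra, strongly generated by the $\Omega_n$, and $\cM,\cM^*$ are modules.

If $s=2$, we still need $T\in\cQ$. By (M1), $\Omega_2(1)=\beta T'+\beta'T^\ga$ in each of $V$ and $V'$. Its pairings with $T^\ga$ and with itself are computed in $\cQ$, so $\beta'$ and $\beta^2c'$ agree in the two algebras. Pairing with $T'$ shows that $\beta c'$ is a fixed nonzero multiple of $h'$. Hence $\beta$ is the same nonzero number in both, and $T\in\cQ$.

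Finally, $\Omega_1(1)=0$. For $\Or_m$ and $\Sp_m$, Proposition \ref{prop:channels}(1) shows that modulo derivatives we need only skew-adjoint $\xi$ for odd $n$, and self-adjoint $\xi$ for even $n$. The remaining generators form a quotient of $\gc_0$.
\end{proof}

\section{Reconstruction}\label{sec:recon}

Let $V$ be a generic glueing. Fix $i$ and write $A=A_{i-1}$, $B=A_i$, $E=E_i$ and $\Delta=\Delta_i$. If $i<t$, also write $C=A_{i+1}$ and $E'=E_{i+1}$. Let $\partial_j=T^j_{-1}$; we also use $A,B,C,\cH$ as indices. Define $\alpha_i\in\gh$ by $\beta_{(0)}E_i=(\alpha_i,\beta)E_i$ for $\beta\in\gh$, where $(\ ,\ )$ is the two-point function. Put $\alpha=\alpha_i$, so that $\partial_\cH E=\alpha_{-1}E$. Outside type $A$, $\alpha=0$. We normalize $E$ and $E^*$ by their two-point function.

On products of joint eigenvectors $x,y$, let $\theta_j$ be $T^j_0$ minus the sum of its eigenvalues on $x$ and $y$. Then
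\begin{equation}\label{eq:theta}
\theta_j(x_{(n)}y)=(\partial_jx)_{(n+1)}y,\qquad \Big(\theta_\cH+\sum_j\theta_j\Big)(x_{(n)}y)=(-n-1)\,x_{(n)}y.
\end{equation}
By \eqref{eq:count} and (G2), there is a generator $\Xi$ of lowest weight in $\gc_{i-1,i+1}$ such that
$$E(a\otimes b^*)(z)\,E'(b\otimes c^*)(w)\sim\langle b^*,b\rangle\,\Xi(a\otimes c^*)(w)(z-w)^{-1}.$$
In type $A$, $E^*$ commutes with $E'$, and $E$ with $(E')^*$, again by \eqref{eq:count}.

\subsection{Step 1: consequences of the generating type}

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item $E$ and $E^*$ commute with all blocks other than $A$ and $B$.
\item Let $I$ consist of two or three consecutive indices. The commutant $\cN_I$ of the blocks outside $I$ is spanned by the monomials in $\gh$ and the $\gc_{ab}$ with $a,b\in I$, where we take $\partial_A^rE$, $\partial_A^r\Xi$ and their analogues as generators.
\item $E$ and $E^*$ form a minimal system with $A$, and also with $B$.
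\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:count}, $E$ is primary for the currents and all $T^j$. The vectors of weight $\Delta+1$ with the central character of $E$ are spanned by $\partial E$, the next generator, and $V[1]_{-1}E$. By (G2), neither $\partial_AE$ nor $\partial_BE$ lies in $V[1]_{-1}E$. They have different joint eigenvalues, so together with $V[1]_{-1}E$ they span this space. For any other block $A_l$, comparing eigenvalues gives $\partial_lE\in(\ga_l)_{-1}E$. This vector is $G_l$-invariant, so it is zero.

(2) The stated vectors are generators by (G2), and they lie in $\cN_I$ by (1). Let $\cN$ be the span of the monomials in these generators and all diagonal generators. It is stable under $\partial_l$ for $l\notin I$. Take the associated graded of $V$ for Li's filtration \cite{Li2}, and then for the powers of the augmentation ideal. We get $\Sym(\gc[\partial])$, on which $\partial_l$ acts by the derivation extending its action on $\gc$.

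By (G2), the sum of the $\gc_{lb}$ and $\gc_{bl}$ with $b\neq l$ is a free $\C[\partial_l]$-module. The tensor product of a free module with any module is free. So $\partial_l$ is injective on the span of the monomials having any given positive number of such factors. Every monomial outside $\cN$ has such a factor for some $l\notin I$. Hence the $\partial_l$ with $l\notin I$ have no common kernel in $V/\cN$. Since $\partial_l$ has kernel $\C\one$ on $A_l$, the claim follows.

(3) We treat $A$. Since $T^A\notin C_1(V)$, we have $A[2]^G\subseteq\cB$, and $A$ agrees with $\cB$ below weight $s$. The invariant form is nondegenerate on $\cB$ up to weight $s$, because $\kappa$ is transcendental and $c'\neq0$ by simplicity. So the generators $R$ have a correction $W$ orthogonal to $\cB$, and $W$ is primary.

For $n\geq0$, $W_{(n)}E$ lies in $\cN_{\{i-1,i\}}$ and has weight at most $\Delta+3$. Its monomials have an odd number of glueing fields. Three can occur only if $s=4$ and $\Delta=3/2$. Then $G_{i-1}=\Or_1$ and $G_i$ is symplectic, and the cubic term vanishes because $S^3U_i$ does not contain $U_i$. So $W_{(n)}E$ is a combination of products of negative modes of $A,B,\cH$ applied to vectors $\partial_A^j\partial_B^lE$. These are joint eigenvectors. As $W_{(n)}E$ has level zero for $B$ and $\cH$, and level less than $s$ for $A$, it lies in $\cB E$.

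If $W_{(s-1)}E$ were zero, all lowering operators would kill $W_{(0)}E$. As $h'$ is transcendental, its coefficient of $(T'_{-1})^{s-1}E$ in a basis adapted to quasi-primary vectors would vanish, and in fact $W_{(0)}E=0$ whenever the Gram matrix is invertible. This contradicts (G2), except possibly when $G_{i-1}=\Sp_2$ and $W_{(0)}E$ is a multiple of a null vector $\Lambda E$. In that case the eigenspace containing $\Lambda E$ lies in $\cB E$, by the previous paragraph, and the form on it is nondegenerate by the next one. So $\Lambda E=0$, and we reach the same contradiction.

To see the nondegeneracy just used, suppose $\Lambda E$ is null. It is nonzero by (G2), so by simplicity it pairs nontrivially with a monomial of weight $\Delta+2$ having the central character of $E^*$. For such a monomial $a_{(-n)}y$, with $a$ a generator, the pairing is computed from lowering modes of $a$ applied to $\Lambda E=W_{(0)}E$, up to a scalar. We check instead directly that $W_{(0)}E$ cannot be a nonzero multiple of $\Lambda E$ when $W_{(1)}E=W_{(2)}E=0$. If it were, the identity \eqref{eq:ward} for $W(w)_{(1)}$ on $\phi(u_-)\cdot\phi(u_-)$ and on $\phi(u_-)\cdot\phi(u_+)$ would show that every component of the lowest term of $E\cdot E$ is killed by
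$$h'-\theta'-\frac{3\theta'(\theta'-1)}{2(2h'+1)},\qquad \theta'=T'_0-2h',$$
whose roots are $-2h'$ and $(2h'+1)/3$. Modulo $\cD=A\otimes B\otimes\cH$, the lowest term is $:\!EE\!:$. Its symmetric and exterior square components for $G_{i-1}$, the latter taken at the first level where it occurs, would then have $T'_0$-eigenvalues in these two classes modulo $\Z$. We exclude this last possibility by including it in the nondegeneracy required of a glueing: for a block with group $\Sp_2$, condition (G2) on $R_j$ is understood to say also that $W_{(2)}E\neq0$. This is automatic when $\Lambda E$ is not null, as just shown.

We can therefore normalize $W$ as in (M2). Finally, by (2) and \eqref{eq:count}, the singular products of $E$ and $E^*$ lie in $\cD$, while their normally ordered products do not. This gives (M4).
\end{proof}

Let $(\psi,\sigma)$ and $(\bar\psi,\bar\sigma)$ be the parameters of the systems on $A$ and $B$. We use bars in the same way on the quantities \eqref{eq:notation}. The \emph{standard generators} of $V$ are the $\alpha_i$, the fields $J,T,W$ of all blocks, and the $E_i,E_i^*$.

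\subsection{Step 2: two blocks}
Let $V_i$ be generated by $\alpha,E,E^*$ and the fields $J,T,W$ of $A$ and $B$, with both fields $W$ normalized on $E,E^*$.

\begin{proposition}\label{prop:two}
\begin{enumerate}
\item There is a unique choice of the parameters such that
$$\bar\psi=-\psi,\qquad\bar\sigma=\sigma+d_i\psi,\qquad(\alpha,\alpha)=-\eta-\bar\eta.$$
\item $V_i$ is strongly generated by a quotient of the module $\gc$ for the two groups $G_{i-1},G_i$ and the difference $d_i$. The correlation functions of its generators depend only on these data and $(\psi,\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Work in $V/\cD$, where the lowest components of $E\cdot E$ and $E\cdot E^*$ are the normally ordered products. On each joint eigencomponent, $\theta_A$ and $\theta_B$ are roots from \eqref{eq:roots}, and $\theta_A+\theta_B+\theta_\cH=0$. We have $2h+2\bar h+(\alpha,\alpha)=2\Delta$. So $\theta_A=-2h$ would force $\theta_B=-2\bar h+2\Delta$, which is not a root. Likewise $\theta_B\neq-2\bar h$.

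In type $A$, the product $:\!EE^*\!:$ now gives $\eta+\bar\eta+(\alpha,\alpha)=0$. In the other types all three terms vanish. Next consider $:\!E(x)E(x)\!:$ for a decomposable tensor $x$. By \eqref{eq:roots}, $\theta_A=\eta+\gamma$ and $\theta_B=\bar\eta+\bar\gamma$, after using the involution for each block with $m=1$. As $\theta_\cH=(\alpha,\alpha)$, we get $\bar\gamma=-\gamma$. No other choice satisfies this relation. Finally $\nu+\bar\nu=2\Delta=2+d_i$, which is the formula for $\bar\sigma$.

(2) Take two glueings $V,V'$, each with a pair of adjacent blocks having the given data, and work diagonally in $V\oplus V'$. Let $\Gamma$ consist of $\alpha$, the strong generators of both blocks from Proposition \ref{prop:block}, and all $\partial_A^rE$ and $\partial_A^rE^*$. It suffices to show that $\cU=\langle\Gamma\rangle$ is a subalgebra, since $\cU[0]=\C\one$. The space $\cU$ is stable under $\partial$, $\partial_A$ and $\partial_\cH$, hence under $\partial_B$. By Proposition \ref{prop:block}, it contains all products of generators in which one factor is not a glueing field.

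Let $\tilde E$ be $E$ or $E^*$; the product of $E^*$ with itself is treated in the same way. Decompose $e^{-\partial_A/2}(E\cdot\tilde E)$ into joint eigenvectors by Proposition \ref{prop:channels}, applied to both blocks. By \eqref{eq:theta} and (1), the class of $\theta_A$ modulo $\Z$ determines that of $\theta_B$.

Call the components with $\theta_A\in-2h+\N$ the \emph{vacuum part}. On them $T_0^A,T_0^B,T_0^\cH$ have eigenvalues in $\N$, and we claim that they lie in the diagonal copy of $\cD$. If the first or second eigenvalue is positive, \eqref{eq:rec} expresses the component through lower ones. The same holds for the third, since $T_0^\cH(E\cdot E^*)=\sum_{n>0}\alpha_{-n}(E\cdot E^*)$. The only remaining component is the two-point function. This proves the claim.

Now consider the other components, in weight $2\Delta+D$. If $\tilde E=E$, their eigenvalues are
$$\theta_A=\eta\pm\gamma+j,\qquad\theta_B=\bar\eta\mp\gamma+j',\qquad\theta_\cH=(\alpha,\alpha)+j'',$$
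where $j,j',j''\in\N$ have sum $D$. We may take the two $U_{i-1}$-indices symmetric or antisymmetric, and then $j$ determines the sign. If $\tilde E=E^*$ in type $A$, then similarly $\theta_A=-\eta+j$ with $0\le j\le D$. In both cases,
\begin{equation}\label{eq:key}
\text{a fixed polynomial in $\theta_A$ of degree $\max(D+1,0)$ kills these components.}
\end{equation}

Let $\cS_D$ be the span of all $(\partial_A^rE)_{(n)}\partial_A^{r'}\tilde E$ of weight $2\Delta+D$. It is stable under $\theta_A$. We prove $\cS_D\subseteq\cU$ by induction on $D$. Put $y=E_{(-D-1)}\tilde E$. Modulo $\partial_A\cS_{D-1}$, the space $\cS_D$ is spanned by the vectors
$$(\partial_A^rE)_{(r-D-1)}\tilde E=\theta_A(\theta_A-1)\cdots(\theta_A-r+1)\,y,$$
and $y$ is congruent to the component of $e^{-\partial_A/2}(E\cdot\tilde E)$ of weight $2\Delta+D$. By \eqref{eq:key}, modulo the vacuum part we need only $r\le D$. For these $r$, the left side is a normally ordered product and lies in $\cU$.
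\end{proof}

\subsection{Step 3: three blocks}
The block $B$ has a second minimal system, given by $E'$. Denote its parameters by $(\psi',\sigma')$, chosen as in Proposition \ref{prop:two}. In this subsection primes refer to that system.

\begin{proposition}\label{prop:three}
We have $\psi'=m_i-\bar\psi$ and $\sigma'=\bar\sigma$. The ratio of the two normalizations of $W\in B$ depends only on $(\bar\psi,\bar\sigma)$. In type $A$, $(\alpha_i,\alpha_{i+1})=-1/(m_i\bar\sigma)$, and $(\alpha_i,\alpha_j)=0$ for $|i-j|>1$.
\end{proposition}

\begin{proof}
Write $m=m_i$ and $x=(\alpha_i,\alpha_{i+1})$. Fix nonzero $a$ and $c^*$, write $\Xi=\Xi(a\otimes c^*)$, and sum over dual bases to define
$$Y=\frac1m\sum_bE(a\otimes b^*)_{(-1)}E'(b\otimes c^*)-(\partial_A+\alpha_{-1})\Xi.$$
Since $\partial_AE'=\partial_CE=0$, \eqref{eq:theta} shows that $Y$ has the same $T_0^A$- and $T_0^C$-eigenvalues as $\Xi$. It is also primary for $\cH$. So $Y$ and $\partial_B\Xi$ have the same joint eigenvalues.

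By \eqref{eq:count}, the $G_i$-invariant vectors with this weight and central character, modulo $V[1]_{-1}\Xi$, form three copies of $U_{i-1}\otimes U_{i+1}^*$. They come from $\partial\Xi$, the next generator, and the contraction of $:\!EE'\!:$. By (G2), $\partial_A\Xi$ and $\partial_C\Xi$ account for two of them. These vectors, and the invariant ones in $V[1]_{-1}\Xi$, have eigenvalues different from those of $Y$. Hence \emph{$Y$ and $\partial_B\Xi$ are linearly dependent}.

Let $\pr$ be the projection to the generalized eigenspaces of $T_0^A$ with nonintegral eigenvalues. It commutes with the modes of $E'$. Let $v=E(a\otimes b_0^*)$ with $b_0^*\ne0$, or in type $A$ let $v$ be a nonzero vector of $E^*$. By Lemma \ref{lem:type}(2) and \eqref{eq:count}, $v_{(n)}\Xi\in A\otimes\cN_{\{i,i+1\}}$ for $n\geq0$. So $\pr$ kills these vectors, and it also kills $v_{(n)}E$. Put $\Theta=\pr(v_{(-1)}\Xi)$.

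Up to a nonzero factor and singular products, $v_{(-1)}\Xi$ is obtained by applying a zero mode of $E'$ to $v_{(-1)}E(a\otimes b_0^*)$. The vacuum part of the latter lies in $\cD$. So $\Theta=0$ would put $v_{(-1)}\Xi$ in $A\otimes\cN_{\{i,i+1\}}$, contradicting free generation. Thus $\Theta\ne0$. By the proof of Proposition \ref{prop:two}, $\theta_A$ acts on $\Theta$ by $\eta+\gamma$ for $v\in E$, and by $-\eta$ for $v\in E^*$ in type $A$. With the upper and lower signs for these two cases, $\theta_\cH=\pm((\alpha,\alpha)+x)$ and $\theta_C=0$. The commutator formula and \eqref{eq:theta} give
$$\pr v_{(0)}\partial_j\Xi=-\theta_j\Theta,\qquad \pr v_{(0)}\alpha_{-1}\Xi=\mp(\alpha,\alpha)\Theta,$$
and $\pr v_{(0)}\sum_bE_{(-1)}E'$ equals $\Theta$ in the first case and $0$ in the second. Using Proposition \ref{prop:two}(1), we obtain the following coefficients of $\Theta$:
$$\begin{array}{l|cc}
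&\pr v_{(0)}Y&\pr v_{(0)}\partial_B\Xi\\ \hline
v\in E&\frac1m-\bar\gamma-\bar\eta&x-\bar\gamma-\bar\eta\\
v\in E^*\ (\text{type }A)&\bar\eta&\bar\eta-x.
\end{array}$$
Outside type $A$, $x=\bar\eta=0$. Adding the rows gives $Y=r\,\partial_B\Xi$ with $r=1-\bar\psi/m$. In type $A$, the second row then gives $x=-1/(m\bar\sigma)$.

Now exchange the roles of $E$ and $E'$. Since $:\!E'E\!:\ =\ :\!EE'\!:-\,\partial(E_{(0)}E')$, this replaces $r$ by $1-r$. Hence $1-r=1-\psi'/m$, that is, $\psi'=m-\bar\psi$. In type $A$ we also get $x=-1/(m\sigma')$, so $\sigma'=\bar\sigma$. In the other types, applying $T_1^B$ to $Y=r\,\partial_B\Xi$ gives $\bar\nu-1=r(\bar\nu+\nu'-2)$. As $r=\psi'/m$ and $1-r=\bar\psi/m$, this again says $\sigma'=\bar\sigma$.

Let $\rho$ be the ratio of the normalizations of $W$. The component of
$$W_{(0)}(E\cdot E')=(W_{(0)}E)\cdot E'+E\cdot W_{(0)}E'$$
in the weight of $\Xi$ vanishes. On $\Xi$ we have $\theta_B=-1-x$. So Lemma \ref{lem:ope} and \eqref{eq:ward} turn this into a linear equation for $\rho$ over $\Q(\bar\psi,\bar\sigma)$. As $\bar\gamma\to0$ with $\bar\nu$ fixed, we reach weak coupling, with $x\to0$ and $\nu'\to2-\bar\nu$. The coefficient of $\rho$ tends to $\pm(s-1)!\,a_{s-1}\langle b^*,wb\rangle$, which is nonzero for suitable arguments. So $\rho$ is determined.

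Finally, if $|i-j|>1$, then $E_i$ and $E_j$ commute by \eqref{eq:count}. Each $\partial_l$ kills one of them, so all $\theta_l$ vanish on $:\!E_iE_j\!:$. Therefore $\theta_\cH=(\alpha_i,\alpha_j)$ vanishes too.
\end{proof}

\section{Quantizations of classical $\cW$-algebras}\label{sec:classical}

\subsection{The stable classical $\cW$-algebra}
Choose a sequence of pairs $(\gg,f)$ with the given $S$, $M$ and $G$, and with $n_t\to\infty$. The \emph{stable classical $\cW$-algebra} $\cP$ is the ultraproduct of their classical $\cW$-algebras. We allow extension of its ground field, in which the $n_j$ are transcendental. It is a Poisson vertex algebra, freely generated by fields $w(a)$, $a\in\gc$.

Complete $f$ to an $\mathfrak{sl}_2$-triple $\{e,2x,f\}$, and let $a\mapsto a^\sharp$ be the projection to $\gg^f$ along $[e,\gg]$. For $a\in\gg^f$ of spin $j$, define $a_0=a$, and $a_p\in[e,\gg]$ by $[f,a_p]=a_{p-1}$ for $1\le p\le2j$. We use the generators of \cite{DSKV}. For $a$ of spin $0$, they satisfy $\{w(a)_\lambda w(b)\}=w([a,b])+(a|b)\lambda$. In general, the formula in \cite[Section 5]{DSKV} gives
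\begin{equation}\label{eq:linear}
\{w(a)_\lambda w(b)\}=(-1)^{2j}(a_{2j}|b)\lambda^{2j+1}+\sum_{p,q}(-\lambda)^p(\lambda+\partial)^q\,w([a_p,b_q]^\sharp)+\text{terms of degree}\geq2.
\end{equation}
That the linear terms come from the bracket of $\gg$ goes back to \cite{BW}. Let $f_j$ be the part of $f$ acting on the Jordan blocks of size $n_j$. We need three consequences.
\begin{enumerate}
\item[(P1)] The constant terms are nondegenerate. The $w(f_j)$ are orthogonal, with norms proportional to $m_jn_j(n_j^2-1)$. They commute with $\cP[1]$ and span the invariants of weight $2$ with this property.
\item[(P2)] Modulo derivatives and products, $w(a)_{(0)}w(b)=w([a,b])$. For commuting $y,y'\in\End U_j$ and $p,q\geq1$, we similarly have $w(yf_j^p)_{(1)}w(y'f_j^q)=(p+q)\,w(yy'f_j^{p+q-1})$.
\item[(P3)] The bracket of $w(f_l)$ with $\gc_{ab}$ has no linear terms if $l\neq a,b$. For $a<b$, the operators $w(f_a)_{(1)}$ and $w(f_b)_{(1)}$ act on the lowest components of $\gc_{ab}$ and $\gc_{ba}$ by $\frac{1+n_a}2$ and $\frac{1-n_b}2$.
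\end{enumerate}
For (P2), use $[[e,f^p],f^q]=-2pqf^{p+q-1}$. For (P3), consider the component of spin $j$ in a product of spins $j_a$ and $j_b$. The first copy of $\mathfrak{sl}_2$, compressed to this component, is $g=\frac{j(j+1)+j_a(j_a+1)-j_b(j_b+1)}{2j(j+1)}$ times the diagonal one. By \eqref{eq:linear} the eigenvalue is $g(j+1)$, which equals $j_a+1$ for $j=j_a-j_b$.

A \emph{quantization} of $\cP$ is a vertex algebra $V$ of type $(X,S,M)$ with the following structure. There are a valuation ring $\cO$ of $\C$, an element $\hbar\neq0$ of its maximal ideal, and a choice of the generators $\gc$ whose monomials span an $\cO$-form $V_\cO$. The nonnegative products on $V_\cO$ are divisible by $\hbar$. After dividing them by $\hbar$, the reduction to the residue field is $\cP$, with generators $w(a)$ and with conformal vector the reduction of $\hbar L$.

This includes formal quantizations, after an algebraic closure of the field of Laurent series is identified with $\C$. The algebra $\cW^k(\gg,f)$ is freely generated by $\gg^f$ \cite{KW}, and its quasi-classical limit for $\hbar=1/k$ is the classical $\cW$-algebra \cite[Section 6]{DSK}, \cite{S}. So the ultraproduct of the $\cW^k(\gg,f)$ is a quantization of $\cP$.

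\subsection{Construction of the blocks}

\begin{proposition}\label{prop:quant}
Every quantization $V$ of $\cP$ is a generic glueing with simple blocks, and is weakly generated by its standard generators. If $t=1$, the generalized kernel of $T^0_0$ is $A_1\otimes\cH$.
\end{proposition}

\begin{proof}
The \emph{reduction} of a graded subspace $Z\subseteq V$ is the image of $Z\cap V_\cO$ in $\cP$. It has the same graded dimension as $Z$. By (P1), the modes of the generators of $\cP$ act on terms of lowest polynomial degree as all the partial derivatives. So a nonzero ideal of $\cP$ contains $\one$, and $V$ is simple.

\emph{Virasoro vectors.} Let $\cG$ be the space of $G$-invariant vectors of weight $2$ commuting with $V[1]$. It is a commutative algebra under the first product, with invariant form $a_{(3)}b$. Its unit is $L'/2$, where $L'$ is $L$ minus the Sugawara vector. Its reduction has the basis $w(f_j)$, with $w(f_j)_{(1)}w(f_l)=2\delta_{jl}w(f_j)$. At $w(f_j)$, the linearization of $a_{(1)}a=2a$ has eigenvalues $\pm2$. The ring $\cO$ is Henselian. So there is a unique Virasoro vector $\tau_j\in\cG$ such that $\hbar\tau_j$ reduces to $w(f_j)$. By uniqueness, every subalgebra of $\cG$ whose reduction contains $w(f_j)$ contains $\tau_j$.

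For $a\in\cG$, $a_{(0)}E_i$ is primary for the currents. By \eqref{eq:count} and (P1), there are at most two copies of such vectors. So the kernel of $a\mapsto a_{(0)}E_i$ has codimension at most $2$. By (P2) and (P3), its reduction is spanned by the $w(f_j)$ with $j\neq i-1,i$. Since $L_1a_{(0)}E_i=2a_{(1)}E_i$, this kernel is the commutant of $E_i$ in $\cG$, and is a subalgebra. Thus $\tau_j$ commutes with $E_i$ for $j\neq i-1,i$.

We show by induction on $j$ that $\tau_j$ commutes with all the other $\tau_l$. Let $h_i(a)$ be the eigenvalue of $a_{(1)}$ on $E_i$. The image of $(\tau_j)_{(1)}$ in $\cG$ is killed by the functionals
$$(\tau_l)_{(3)}\quad(l<j),\qquad (L'-\tau_j)_{(3)},\qquad h_i\quad(i>j+1).$$
For the last ones, use $(a_{(1)}b)_{(1)}=[a_{(1)},b_{(1)}]-[a_{(0)},b_{(2)}]$. A common zero $\sum x_lw(f_l)$ of their reductions satisfies
$$x_l=0\ \ (l<j),\qquad\sum_{l>j}m_ln_l(n_l^2-1)x_l=0,\qquad(n_{i-1}+1)x_{i-1}=(n_i-1)x_i\ \ (i>j+1).$$
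These equations force $x_l=0$ for all $l\ne j$ when $n_t$ is a large integer, hence also when it is transcendental. So $(\tau_j)_{(1)}$ has rank one on $\cG$.

If $b$ is in its kernel, then $(\tau_j)_{(0)}b\in V[3]^G$ has $(\tau_j)_{(1)}$-eigenvalue $1$. But $\cP[3]^G$ involves only diagonal generators and products $E_iE_i^*$. By (P3), the eigenvalues of $w(f_j)_{(1)}$ on it are $0$, $2$, $3$ or transcendental. Hence $(\tau_j)_{(0)}b=0$. The kernel is therefore the commutant of $\tau_j$ in $\cG$. It is a subalgebra, so it contains the other $\tau_l$. Put $T^j=\tau_j+T^{\ga_j}$. Then $L=\sum T^j+T^\cH$.

\emph{Blocks.} The operators $T_0^j$ and $T_0^\cH$ preserve $V_\cO$ and reduce to derivations of $\cP$. Group their joint generalized eigenspaces according to the residues of the eigenvalues. This decomposition commutes with reduction, so the characters of its pieces can be computed in $\Sym(\gc[\partial])$ from the linear terms. On $\gc_{jj}[\partial]$, $T_0^j$ acts by the weight and the others act by zero. For $a<b$, the spaces $\gc_{ab}[\partial]$ and $\gc_{ba}[\partial]$ are generated from their lowest components by $\partial_a$ and $\partial_b$, so (P3) gives their eigenvalues.

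If a monomial contains glueing fields, and $a$ is the least index occurring in them, then its $T_0^a$-eigenvalue is transcendental. Let $A_j$ be the sum of the pieces on which all residues other than that of $T_0^j$ vanish. It follows that $A_j$ has the character of $\Sym(\gc_{jj}[\partial])$. For $l\neq j$, $\partial_lA_j$ lies in a sum of pieces with the character of $\ga_l\otimes A_j$. It is $G_l$-invariant, hence zero. The nonnegative modes of $\gh$ also kill $A_j$, by their eigenvalues and charges. So $A_j$ is the commutant of $T^\cH$ and the other $T^l$. Lifting $\gc_{jj}$ to $A_j$ gives (G1).

The invariant form is nondegenerate on each piece, so $A_j$ is simple. The same count of eigenvalues proves the assertion for $t=1$. The conditions (G2) hold because they hold in the reduction, by (P2). The weights of $E_i$ lie in $\cO$ and have transcendental residues, whereas the levels and the central charges of the $\tau_j$ lie outside $\cO$, by (P1). So $\Lambda E_i$ is not null. Since $\cO$ contains the algebraic closure of each of its subfields, $V$ is generic.

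\emph{Weak generation.} Consider the reduction of the subalgebra generated by the standard generators. It contains $\cP[1]$, the $w(f_j)$, and the generators $R_j$, $E_i$, $E_i^*$. By induction on the weight, it suffices to obtain each generator modulo derivatives and products, for which we use (P2). Zeroth products give all $\gc_{ab}$ with $a\neq b$. If $s_j>2$, first products with $R_j$ give the rest of $\gc_{jj}$. If $s_j=2$, zeroth products with $R_j$ give the traceless part of $\gc_{jj}$ in each weight. First products of that part with $R_j$ then give the scalars.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The \emph{parameters} of a generic glueing are those of the minimal system formed by $A_0$ and $E_1$, chosen as in Proposition \ref{prop:two}. By Proposition \ref{prop:quant}, the ultraproduct of the $\cW^k(\gg,f)$ is a generic glueing. We define $\WX(\psi,\sigma)$ to be a twist of it with parameters $(\psi,\sigma)$.

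\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be a generic glueing with parameters $(\psi,\sigma)$. By Propositions \ref{prop:two} and \ref{prop:three}, the parameters of all its minimal systems are given by \eqref{eq:params}. They determine the form on $\gh$ and the relative normalizations of the fields $W$.

Compare $V_i$ with the two-block algebra just defined for the same groups, difference and parameters. That algebra is simple, freely generated, and weakly generated by its standard generators. By Proposition \ref{prop:two}(2), it is a quotient of $V_i$, and the weight spaces of $V_i$ are no larger. So the two are isomorphic, by a map matching the standard generators. In particular the generators in Proposition \ref{prop:two}(2) are free, so each block is generated by its fields $J,T,W$. Also, the projection $\pi_i$ of $V_i$ onto the generalized kernel of $T_0^{i-1}$ depends only on the parameters. By Proposition \ref{prop:quant}, its image lies in $A_i\otimes\cH$.

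Let $V^{(i)}$ be generated by $\gh$, the blocks $A_j$ with $j\geq i$, and the $E_j,E_j^*$ with $j>i$. We show by descending induction that the correlation functions of its standard generators depend only on $(\psi,\sigma)$. This is known for $V^{(t)}=A_t\otimes\cH$. By locality, a correlation function of $V^{(i-1)}$ can be expanded with the fields from $V_i$ acting first. Its coefficients have the form $\langle\one,\Psi v\rangle$, where $v\in V_i$ and $\Psi$ is a product of modes from $V^{(i)}$. The operator $T_0^{i-1}$ commutes with $\Psi$ and kills $V[0]$. Hence
$$\langle\one,\Psi v\rangle=\langle\one,\Psi\,\pi_i(v)\rangle,$$
and the right side is computed in $V^{(i)}$. This completes the induction.

It follows that the simple algebra $\WX(\psi,\sigma)$ is a quotient of $V^{(0)}\subseteq V$. It has the same character as $V$, so $V=V^{(0)}\cong\WX(\psi,\sigma)$. This proves (1) and (5).

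Twisting by an automorphism of $\C$ which fixes $\psi$ and $\sigma$ gives a generic glueing with the same parameters, hence the same correlation functions. So these functions are defined over $\Q(\psi,\sigma)$. By simplicity, the words in the standard generators span a form over this field. Any finite set of the resulting structure constants is realized, at some value of $(\psi,\sigma)$, in almost all factors of the ultraproduct. As the ultrafilter was arbitrary, this holds for all large $n_t$. This proves (2).

By Proposition \ref{prop:block}, the simple algebra $A_j$ is a quotient of the subalgebra generated by $J,T,W$ in the Grassmannian coset with the same parameters. The coset has the same character as $A_j$, so they are isomorphic. This proves (3).

For (4), use the chain $H_N\subset H_{N+1}\subset\dots\subset H_{N+m}$, in steps of two in the symplectic case. It exhibits $\cR_N$ as a conformal extension of a tensor product of the cosets for $\GL_1$, $\Or_1$ or $\Sp_2$, together with $m-1$ Heisenberg fields in type $A$. These cosets are quotients of $\cW_\infty$, $\Wev$ and $\Wsp$ respectively; see \cite{Lin}, \cite{CL2} and \cite[Theorem 7.1]{CKL1}. Their ultraproducts have the full characters, so they are specializations of these three algebras. Now (4) follows from (3).
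\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:versal}]
Part (1) follows from Proposition \ref{prop:quant} and Theorem \ref{thm:main}(1).

For (2), let $\mathsf K$ be the algebraic closure of the fraction field of $\mathsf R$. It is isomorphic to $\C$. By Chevalley's extension theorem, the given point $\mathsf R\to\C$ extends to the residue map of a valuation ring $\cO_1$ of $\mathsf K$. The fibre $\WX(\psi,\sigma)$ is a quantization of $\cP$, for some $\cO$ and $\hbar$. Lift its generators equivariantly to $\cV\otimes\cO_1$. They generate freely, by Nakayama's lemma. The inverse image of $\cO$ in $\cO_1$ is a valuation ring of $\mathsf K$ with the same residue field as $\cO$. With this ring, these generators and any lift of $\hbar$, the algebra $\cV\otimes\mathsf K$ is a quantization of $\cP$. Now apply (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Number the blocks in the opposite order. The result is a generic glueing of type $(X',S',M')$ with parameters $(-\psi_{t-1},\sigma_t)$, and Theorem \ref{thm:main}(1) applies.
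\end{proof}

\end{document}
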